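\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}

\title{Saturation factors for hyperbolic Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tensor products for a symmetrizable Kac-Moody algebra through
analogs of the Kirwan-Ness strata.  An energy bound for the strata and
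a method for removing imaginary weights show that every affine or
strictly hyperbolic algebra has a saturation factor.  On regular
weights we obtain a saturation factor for a larger class, which
contains all hyperbolic algebras and the series $E_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be the Kac-Moody algebra of a symmetrizable generalized
Cartan matrix $A$, with root lattice $Q$, and let $L(\lambda)$ be the
integrable irreducible module of highest weight $\lambda$.  A positive
integer $d$ is a {\em saturation factor} for $\g$ if
\begin{multline} \label{sat}
L(N\mu) \subset L(N\lambda_1) \otimes L(N\lambda_2)
\text{ for some } N \ge 1 \\
\Longrightarrow \quad
L(d\mu) \subset L(d\lambda_1) \otimes L(d\lambda_2)
\end{multline}
for all dominant integral weights with $\lambda_1+\lambda_2-\mu \in Q$.

If $\g$ is finite dimensional, the triples that occur in tensor
products form a finitely generated semigroup, so a saturation factor
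exists.  Knutson and Tao \cite{KT} showed that $d=1$ works in type
$A$, and Kapovich and Millson \cite{KM} found explicit factors in all
types.  In infinite dimensions finite generation fails, and existence
is already a problem.  Brown and Kumar \cite{BrK} solved it for
$A_1^{(1)}$ and $A_2^{(2)}$, and Ressayre \cite{Re} for the untwisted
affine algebras.  Both proofs use the coset Virasoro algebra, which is
not available in indefinite type.  There the literature provides
necessary inequalities \cite{BrK}, their irredundancy \cite{KR}, and
particular components \cite{BP}.  We know of no algebra of indefinite
type for which a saturation factor had been shown to exist.

We prove that every affine algebra, twisted or not, and every strictly
hyperbolic algebra has a saturation factor (Theorem \ref{main1}).
Here {\em strictly hyperbolic} means that the diagram is connected and
of indefinite type, and its proper subdiagrams are of finite type.  In
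particular the existence problem is settled in rank two.  Next,
suppose only that the connected principal submatrices of $A$ of
indefinite type are invertible.  This holds for all hyperbolic
algebras, such as $E_{10}$, and for all $E_n$.  Then a single $d$
satisfies \eqref{sat} for all regular triples (Theorem \ref{main2}).
For arbitrary $A$ we obtain a uniform factor on certain cones of
regular pairs $(\lambda_1,\lambda_2)$, with $\mu$ unrestricted
(Theorem \ref{nested}).  Our factors are not explicit, and we do not
settle the existence problem for a general symmetrizable matrix.

Parts of the argument parallel Woodward's Kirwan-Ness stratification for loop
groups \cite{Wo}.  He shows that the theory of \cite{Ki} survives in
infinite dimensions: only finitely many critical sets lie below a
given energy, each stratum is induced from a parabolic subgroup, and
an invariant section extends from an open stratum because it is
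bounded.  In indefinite type the norm-square of the moment map is
indefinite, and we do not construct its gradient flow.  We prove
algebraic versions of these three consequences of the flow instead.
Given a triple, we add imaginary weights to $\lambda_1,\lambda_2$
until it is about to become unstable.  The stratum that appears
reduces the problem to a Levi subalgebra.  A bound on the strata that
can appear controls the denominator of the time at which this happens.
Finally we remove the imaginary weights, at a bounded cost.

The induction on Levi subalgebras is due in the affine case to
Ressayre \cite{Re}, whose paper is the closest to this one.  The
inequalities are those of Belkale-Kumar \cite{BK} and Brown-Kumar
\cite{BrK}.  In place of the Virasoro algebra we use Littelmann's
paths \cite{L1,L2} and the classical character identity for Steinberg
modules.  An appendix contains the hyperbolic geometry that we need.

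\section{Background on weights and paths}

Our references are \cite{Kac,Ku}.  Let $I$ index the simple roots
$\alpha_i$, let $W$ be the Weyl group and $P$ the weight lattice, and
put $E = Q \otimes \R$.  Choose rational $x_i \in \h$ with
$\alpha_k(x_i) = \delta_{ik}$.  For a real weight $\lambda$ write
$$ \lambda(i) = \lambda(\alpha_i^\vee), \qquad
m(\lambda) = \min_i \lambda(i), \qquad
|\lambda| = \max_i |\lambda(i)| .$$
We call $\lambda$ {\em regular} if $m(\lambda)>0$.  Fix $\rho \in P$
with $\rho(i)=1$ for all $i$.  We write $\eta \ge 0$ if $\eta$ is a
non-negative real combination of simple roots, and $\hgt \eta$ for the
sum of the coefficients of $\eta \in E$.  The same notation is used
for coroots.  For $J \subset I$, let $\g_J \supset \h$ be the Levi
subalgebra, $W_J$ its Weyl group, and $W^J$ the set of shortest
representatives of $W/W_J$.

The following facts, and their versions for coroots, are standard; see
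\cite[Lemma 8.3.3]{Ku} and \cite[Theorem 4.3]{Kac}.

\begin{lemma} \label{basic}
\begin{enumerate}
\item If $\lambda$ is dominant and $u \le w$ in the Bruhat order, then
$u\lambda \ge w\lambda$.  In particular $w\eta \ge \eta$ for
antidominant $\eta$.
\item A connected $S \subset I$ is of infinite type if and only if it
is the support of an antidominant $\eta \ge 0$ in $Q$.  If $S$ is
indefinite, one can arrange that $\eta(i)<0$ for all $i \in S$.
\item If $\eta \ge 0$ and $\eta(i)>0$ for all $i$ in the support of
$\eta$, then the support is of finite type.
\end{enumerate}
\end{lemma}

\subsection{The tensor semigroup}

The proofs use products of $s \ge 2$ factors.  A {\em point} is a list
$q = (\lambda_1,\ldots,\lambda_s;\mu)$ of real weights such that
$$ \beta = \lambda_1 + \ldots + \lambda_s - \mu $$
lies in $E$.  It is {\em integral} if $\lambda_j \in P$ and $\beta \in
Q$.  Let $\cS$ be the set of dominant integral points with $L(\mu)
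\subset \bigotimes L(\lambda_j)$, and $\Gamma$ the set of rational
points with a positive multiple in $\cS$.  Membership depends only on
$\beta$ and the numbers $\lambda_j(i)$, and can be tested on each
component of the diagram separately.  So in an induction on $|I|$ we
may assume that $I$ is connected and ignore central summands.  The
semigroup for $\g_J$ is denoted $\cS(J)$.

Let $G$ be the Kac-Moody group completed along the positive roots,
with Borel subgroups $B = TU$ and $B^-$.  Let $\vv_\lambda \in
L(\lambda)$ be a highest weight vector and $\vv_\lambda^*$ the dual
coordinate, a $B^-$-eigenvector in the full dual $L(\lambda)^*$.  To
$f \in \bigotimes L(\lambda_j)$ attach the polynomial function
$$ F_f(g) = \langle f, g_1 \vv_{\lambda_1}^* \otimes \ldots \otimes
g_s \vv_{\lambda_s}^* \rangle, \qquad g \in U^s .$$
By the presentation of $L(\lambda)$ in \cite[Corollary 10.4]{Kac},
this identifies $\bigotimes L(\lambda_j)$ with the polynomials $F$
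such that
\begin{equation} \label{degree}
\deg_t F(g_1,\ldots,g_j\exp(te_i),\ldots,g_s) \le \lambda_j(i)
\quad \text{for all } i,j,g .
\end{equation}
Highest weight vectors of weight $\mu$ correspond to the polynomials
that are invariant under left multiplication by the diagonal $U$ and
have weight $\beta$ for conjugation by $T$.  Multiplying polynomials
shows that $\cS$ is closed under addition.

\subsection{Paths}

A {\em Lakshmibai-Seshadri (LS) path} of shape $\lambda$ is a
piecewise linear map $\pi:[0,1] \to \h_\R^*$ with $\pi(0)=0$ and
velocities in $W\lambda$, subject to the following rule.  At a break
time $a$ the velocity descends along a chain of Bruhat covers, and
each cover $\nu \succ s_\alpha\nu$ in the chain satisfies
$a\,\nu(\alpha^\vee) \in \Z$.  Here $\alpha>0$ and
$\nu(\alpha^\vee)<0$.  If $\nu(i)>0$ then $s_i\nu$ covers $\nu$.  We
use two results of Littelmann, the decomposition rule of \cite{L1} and
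the local root operator of \cite[Proposition 4.7]{L2}.

\begin{lemma} \label{paths}
\begin{enumerate}
\item $L(\mu) \subset L(\kappa) \otimes L(\lambda)$ if and only if
there is an LS path $\pi$ of shape $\lambda$ such that $\kappa+\pi$
stays dominant and ends at $\mu$.
\item Let $\pi$ be an LS path with $\pi(t_0)(i) \ge 1$.  There is an
LS path $\pi-\phi\alpha_i$ of the same shape, where $\phi$ is
non-decreasing, $\phi(0)=0$, and $\phi=1$ on $[t_0,1]$.
\end{enumerate}
\end{lemma}

In (b) one starts at the last minimum of $\pi(t)(i)$ on $[0,t_0]$ and
reflects the path until this function has risen by one.

\section{Background on flag varieties}

Let $X_v = \overline{BvB/B}$ and $X^u = \overline{B^-uB/B}$, and let
$\eps^u \in H^\bullet(G/B,\Z)$ be the basis dual to the classes
$[X_u]$.  For a tuple $\tau = (u_1,\ldots,u_s;v)$ of elements of $W$,
let $n(\tau) \ge 0$ be the coefficient of $\eps^v$ in $\prod
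\eps^{u_j}$.  If all $u_j$ lie in $W^J$ and $n(\tau) \ne 0$, then $v
\in W^J$.  For $g \in U^s$ put
$$ Z_\tau(g) = X_v \cap g_1X^{u_1} \cap \ldots \cap g_sX^{u_s} .$$
We say that $z \in G/B$ has {\em position} $\tau$ relative to $g$ if
$z \in BvB/B$ and $g_j^{-1}z \in B^-u_jB/B$ for all $j$.

The group $U$ acts on $X_v$ through a finite dimensional quotient,
transitively on each cell, and $X^u$ meets each cell properly.  So
Kleiman's theorem applies.  For generic $g$, the set $Z_\tau(g) \cap
BvB/B$ is empty or of pure dimension $\ell(v)-\sum\ell(u_j)$.  If this
number is zero, then $Z_\tau(g)$ consists of $n(\tau)$ points, all of
position $\tau$.  See \cite[Section 4]{Re}, where the argument is
written for $s=2$; it does not depend on $s$.  We also need the
inequality underlying the deformed product \cite{BK}, \cite[Section
7]{BrK}:
\begin{equation} \label{defect}
n(u_1,u_2;v) \ne 0 \quad \Longrightarrow \quad
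u_1^{-1}\rho + u_2^{-1}\rho \ge \rho + v^{-1}\rho .
\end{equation}

Call $\tau$ {\em admissible} if $Z_\tau(g)$ is non-empty for all $g$.

\begin{lemma} \label{adm}
\begin{enumerate}
\item $\tau$ is admissible if and only if $n(u_1,\ldots,u_s;v') \ne 0$
for some $v' \le v$.  In that case $u_j \le v$ and $\sum \ell(u_j) \le
\ell(v)$.
\item Admissibility is preserved if all entries are replaced by their
representatives in $W^J$.
\item If $\tau$ has entries in $W^J$, $\tau'$ has entries in $W_J$,
and $n(\tau),n(\tau') \ne 0$, then the entrywise product satisfies
$n(\tau\tau') = n(\tau)n(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set of $g$ with $Z_\tau(g) \ne \emptyset$ is closed, which
proves sufficiency.  Conversely, lower $v$ as far as admissibility
allows.  For generic $g$ the projective variety $Z_\tau(g)$ then lies
in the affine cell $BvB/B$, and so is finite.  Hence $\ell(v) =
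\sum\ell(u_j)$ and $n(\tau) \ne 0$.

(b) Project to $G/P_J$, where $P_J$ is the standard parabolic
subgroup.  The image of $X_v$ depends only on $vW_J$, and for $u \in
W^J$ the variety $X^u$ is a union of fibers.

(c) This is the formula of \cite{Ri,Re}; we include a proof for all
$s$.  Let $\partial_y$ be the divided difference operator, which sends
$\eps^w$ to $\eps^{wy^{-1}}$ if $\ell(wy^{-1}) = \ell(w)-\ell(y)$ and
to zero otherwise.  The twisted Leibniz rule gives
$$ \partial_{v'}(a_1 \cdots a_s) = \sum_{y \in W_J^s} p_y \,
\partial_{y_1}a_1 \cdots \partial_{y_s}a_s, $$
with classes $p_y$ of degree $2(\sum\ell(y_j)-\ell(v'))$ independent
of the $a_j$.  For $a_j = \eps^{u_ju_j'}$ only $y=u'$ contributes, so
$\partial_{v'}\prod\eps^{u_ju_j'} = p_{u'}\prod\eps^{u_j}$.  The case
$u_j=1$ gives $p_{u'} = n(\tau')$.  Now compare the coefficients of
$\eps^v$.
\end{proof}

For a point $q$ define
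$$ \beta_\tau(q) = \sum_j u_j^{-1}\lambda_j - v^{-1}\mu \in E, \qquad
\Lambda_{\tau,i}(q) = \beta_\tau(q)(x_i) .$$
The $\Lambda_{\tau,i}$ are non-zero linear functions, integer valued
on integral points.  Let $\cC$ be the closed convex cone of dominant
points with $\beta_\tau(q) \ge 0$ for all admissible $\tau$.  By
Lemmas \ref{basic} (a) and \ref{adm} (a), it is enough to test tuples
with $n(\tau) \ne 0$.  By \cite[Theorem 1.1]{BrK},
$$ \Gamma \subset \cC .$$
The cone $\cC$ has non-empty interior, because $\cS$ contains the
dominant integral points with $\beta=0$ and the points
$(\rho,\ldots,\rho;s\rho-\alpha_i)$.

In finite type every rational point of $\cC$ lies in $\Gamma$
\cite{BS,BK}, and $\cS$ is finitely generated.  So in that case there
is a $d$ with $dq \in \cS$ for all integral $q \in \cC$.  This is the
base of all inductions below.

\section{The strata: Energy and extension}

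\begin{definition}
A {\em critical type} is a pair $(\tau,i)$ such that $n(\tau) \ne 0$
and $\tau$ has entries in $W^J$, where $J = I \setminus \{i\}$.  It is
{\em simple} if $n(\tau)=1$, and {\em active} at $q$ if
$\Lambda_{\tau,i}(q)=0$.
\end{definition}

A critical type labels a component of the fixed set of $x_i$ in
$(G/B^-)^s \times G/B$.  If $Y$ is its attracting set, then $G
\times_{P_J} Y$ maps to this product with degree $n(\tau)$, and its
image becomes unstable when $\Lambda_{\tau,i}$ turns negative.  These
are our analogs of the strata of \cite[Section 6]{Wo}.

\subsection{The energy bound}

The number $\hgt(\lambda-y\lambda)$ is, up to a constant, a component
of the moment map at a $T$-fixed point of the flag variety.  It plays
the role of the energy of a loop.  Let $\ell_0$ be the largest number
of positive roots of a subdiagram of finite type.

\begin{lemma} \label{energy}
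\begin{enumerate}
\item If $v \in W^{I\setminus\{i\}}$, $\beta_\tau(q) \ge 0$ and
$\Lambda_{\tau,i}(q)=0$, then
$$ \sum_j \hgt(\lambda_j - vu_j^{-1}\lambda_j) \le \hgt\beta .$$
\item If $\lambda$ is dominant, $\eps>0$, and $\{ i : \lambda(i)<\eps
\}$ is of finite type, then $\hgt(\lambda-y\lambda) \ge
\eps(\ell(y)-\ell_0)$.
\item Near a dominant point at which two of the $\lambda_j$ have
finite stabilizers, $\cC$ is defined by dominance and the inequalities
$\Lambda_{\tau,i} \ge 0$ for finitely many critical types.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $v\alpha_k>0$ for $k \ne i$, we have $v\beta_\tau(q) \ge 0$.
On the other hand $v\beta_\tau(q) = \beta -
\sum(\lambda_j-vu_j^{-1}\lambda_j)$.

(b) The height is the sum of $\lambda(\alpha^\vee)$ over the $\ell(y)$
positive roots inverted by $y$.  At most $\ell_0$ terms are less than
$\eps$.

(c) On a neighborhood, $\hgt\beta$ is bounded and (b) applies with a
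fixed $\eps$ to two of the weights, say $\lambda_1,\lambda_2$.  Let $q
\notin \cC$ be a dominant point of this neighborhood.  We show that it
violates an inequality with $\ell(v)$ bounded.  We may assume $\beta
\ge 0$, since otherwise the trivial tuple will do.

Put $q_t = (\lambda_1,\ldots,\lambda_s;\sum\lambda_j-t\beta)$.  Then
$q_0 \in \cC$, because $u_j \le v$ for admissible tuples.  Choose $l$
such that $q_1$ violates an admissible inequality with $\ell(v) \le
l$.  There are finitely many of these inequalities; let $t<1$ be the
last time at which all of them hold.  One of them,
$\Lambda_{\tau,i}$, vanishes at $q_t$ and is negative at $q_1$.  By
Lemma \ref{adm} (b) we may take $\tau$ with entries in
$W^{I\setminus\{i\}}$.  Then (a) applies at $q_t$, and
$$ \ell(v) \le 2\ell(v)-\ell(u_1)-\ell(u_2) \le
\ell(vu_1^{-1})+\ell(vu_2^{-1}) \le \eps^{-1}\hgt\beta + 2\ell_0 .$$
Lowering $v$ as in Lemma \ref{adm} (a) gives a critical type whose
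inequality still fails at $q$.
\end{proof}

\subsection{Extension of invariants}

Let $q$ be dominant and integral.  For $g \in U^s$ and $h \in G$ put
$$ a_0 = h^{-1}\vv_\mu, \qquad a_j = h^{-1}g_j\vv_{\lambda_j}^* .$$
If $hB$ has position $\tau$ relative to $g$, then
\begin{equation} \label{lowest}
a_0 \in \C^* U \dot v^{-1}\vv_\mu, \qquad
a_j \in \C^* U \dot u_j^{-1}\vv_{\lambda_j}^*,
\end{equation}
where dots denote lifts to $G$.  So these vectors have lowest weights
$v^{-1}\mu$ and $-u_j^{-1}\lambda_j$, with sum $-\beta_\tau(q)$.

\begin{proposition} \label{extend}
Let $(\tau,i)$ be a critical type active at $q \in \cC$.  Put $J =
I\setminus\{i\}$ and $q_\tau =
(u_1^{-1}\lambda_1,\ldots,u_s^{-1}\lambda_s;v^{-1}\mu)$.
\begin{enumerate}
\item $q_\tau$ lies in the cone $\cC(J)$ for $\g_J$.
\item If $q$ is integral and $q_\tau \in \cS(J)$, then $n(\tau)q \in
\cS$.
\end{enumerate}
\end{proposition}

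For $s=2$ and $n(\tau)=1$, part (b) is contained in \cite[Theorem
2]{Re}.  We argue by boundedness, following \cite[Section 7.1]{Wo}.

\begin{proof}
(a) The point $q_\tau$ is dominant for $J$, and $\beta_{\tau'}(q_\tau)
= \beta_{\tau\tau'}(q)$.  Apply Lemma \ref{adm} (c).

(b) For $w \in W^J$, the vector $\dot w^{-1}\vv_\lambda$ generates an
irreducible $\g_J$-module $L_J(w^{-1}\lambda)$, which is a direct
summand of $L(\lambda)$.  Extend an embedding of $L_J(v^{-1}\mu)$ in
$\bigotimes L_J(u_j^{-1}\lambda_j)$ by zero to a $\g_J$-map $\psi:
L(\mu) \to \bigotimes L(\lambda_j)$.  On the set $Y_\tau$ of pairs
$(g,hB)$ of position $\tau$ define
$$ \sigma(g,hB) = \langle \psi(a_0), a_1 \otimes \ldots \otimes a_s
\rangle = F_{h\psi(h^{-1}\vv_\mu)}(g) .$$
Since $\beta_\tau(q)(x_i)=0$, by \eqref{lowest} only the components of
$a_0,\ldots,a_s$ of lowest $x_i$-degree contribute.  The group $B$
acts on these through the Borel subgroup $TU_J$ of the Levi, which
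commutes with $\psi$.  So $\sigma$ is well defined.  It is invariant
under $U$ and has weight $\beta$ under $T$.

Every point of $X_v$ has a representative $h$ in a fixed product of
simple root subgroups $SU(2)$.  For these $h$ the vectors
$h\psi(h^{-1}\vv_\mu)$ form a bounded subset of a finite dimensional
space.  Hence
\begin{equation} \label{bound}
|\sigma(g,z)| \le \sum_k |F_k(g)|
\end{equation}
for finitely many polynomials $F_k$ satisfying \eqref{degree}.
Replace $U$ by a finite dimensional quotient through which the $F_k$
and the action on $X_v$ factor.  Then $Y_\tau$ is a variety, and
taking $h \in U\dot v$ shows that $\sigma$ is regular on it.

We claim that $\sigma$ does not vanish on any component of $Y_\tau$.
By $U$-invariance it suffices to consider the fiber over $\dot vB$.
The connected group $(\dot vU_J\dot v^{-1})^s \subset U^s$ acts on
this fiber.  Along any orbit the lowest components of the $a_j$ run
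independently, up to scalars, through $U_J\dot
u_j^{-1}\vv_{\lambda_j}^*$.  These functionals separate the points of
$L_J(u_j^{-1}\lambda_j)$, which proves the claim.

It follows that $F(g) = \prod_{z \in Z_\tau(g)} \sigma(g,z)$, defined
for generic $g$, is a non-zero $U$-invariant rational function of
weight $n(\tau)\beta$.  By \eqref{bound}, $|F| \le
(\sum|F_k|)^{n(\tau)}$.  So $F$ is a polynomial, by the Riemann
extension theorem, and it satisfies \eqref{degree} for the weights
$n(\tau)\lambda_j$.
\end{proof}

\section{Removing imaginary weights}

In this section $I$ is connected and of infinite type.

\subsection{Removal in the interior of the chamber}

\begin{proposition} \label{step}
There are an integer $C \ge 1$ and a dominant $\theta \in Q$ with
$\theta(x_i)<0$ for all $i$, with the following property.  If
$m(\lambda_1) \ge C$ and $|\lambda_2| \ge C$, then
$$ (\lambda_1+\theta,\lambda_2,\ldots,\lambda_s;\mu) \in \cS \quad
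\Longrightarrow \quad (\lambda_1,\lambda_2,\ldots,\lambda_s;\mu) \in
\cS .$$
In indefinite type $\theta$ is regular.  In affine type $|\theta|=0$,
and it suffices that $\lambda_1,\lambda_2$ have positive level.
\end{proposition}

\begin{proof}
By decomposing the product of the first two factors we reduce to
$s=2$.  In affine type the result is known.  The highest weight
vectors of $L(\lambda_1)\otimes L(\lambda_2)$ form a unitary positive
energy module for the coset Virasoro algebra, of positive central
charge \cite{GKO}; see \cite{KW} for the twisted case.  So $L_{-2}$ is
injective on it.  We take for $\theta$ the weight of $L_{-2}$, a
negative multiple of the null root.

Suppose that $I$ is indefinite.  For each connected $S$ of infinite
type choose an antidominant $c_S \ge 0$ in the coroot lattice with
support $S$, in such a way that $\alpha_k(c_I)<0$ for all $k$.  Let
$R$ be the largest of their heights.  Let $\pi$ be an LS path of shape
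$\lambda_2$, with $|\lambda_2| \ge R$.  Then $\pi(t) =
t\lambda_2-\eta(t)$ with $\eta(t) \ge 0$, so
$$ \pi(t)(c_S) \ge 0, \qquad
\pi(t)(c_I) \ge t|\lambda_2| + \hgt\eta(t) .$$
Hence there is a first time $t_0$ with $\pi(t_0)(c_I)=R$.  On
$[0,t_0]$ we have $|\pi(t)| \le R'$, for a constant $R'$ depending
only on $A$.  By Lemma \ref{basic} (b), we can choose $\theta \in Q$
with $m(\theta) \ge R'+1$ and $\theta(x_i) \le -R$ for all $i$.

We claim that repeated use of Lemma \ref{paths} (b) at $t_0$ produces
a path equal to $\pi+\theta$ on $[t_0,1]$.  Suppose we have reached
$\pi'$, equal to $\pi-\gamma$ on $[t_0,1]$, where $\gamma \ge 0$ and
the remainder $\gamma' = -\theta-\gamma \ge 0$ is non-zero.  Let $S$
be a component of the support of $\gamma'$.  It suffices to find $i
\in S$ with $\pi'(t_0)(i) \ge 1$.

If $S$ is of finite type, choose $i \in S$ with $\gamma'(i)>0$.  This
$i$ works, since $\pi'(t_0) = \pi(t_0)+\theta+\gamma'$.  If $S=I$,
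then $\pi'(t_0)(c_S) \ge \pi(t_0)(c_I) = R$.  If $S \ne I$ is of
infinite type, choose $k \notin S$ adjacent to $S$.  Then $\gamma(x_k)
= -\theta(x_k) \ge R$ and $\alpha_k(c_S) \le -1$, so again
$\pi'(t_0)(c_S) \ge R$.  In the last two cases a suitable $i$ exists
because $\hgt c_S \le R$.  This proves the claim.

The final path $\pi'$ satisfies $0 \le \pi-\pi' \le -\theta$.  So
$|\pi'| \le C$ on $[0,t_0]$, for a constant $C \ge R$.  Suppose that
$\lambda_1+\theta+\pi$ stays dominant and ends at $\mu$, and that
$m(\lambda_1) \ge C$.  Then $\lambda_1+\pi'$ also stays dominant and
ends at $\mu$.  Now apply Lemma \ref{paths} (a).
\end{proof}

We fix $\theta$ and $C$ from now on.

\subsection{Removal at the walls}

\begin{proposition} \label{walls}
Let $A$ be strictly hyperbolic.  There is a $d$ such that, for all
non-zero dominant $\kappa,\lambda \in P$ and all integers $t \ge 0$,
$$ (\kappa+t\theta,\lambda;\mu) \in \cS \quad \Longrightarrow \quad
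d\,(\kappa,\lambda;\mu) \in \cS .$$
\end{proposition}

We use the notation of the appendix.  Thus $X$ is the closed half of
the light cone that contains the chamber, $\|\nu\| = -\hgt\nu$, and
$\varpi_a$ are the fundamental weights.  Let $\eps$ be the minimum of
$1$ and the $\|\varpi_a\|$.  A sequence $i_1,\ldots,i_n$ is {\em
legal} for $\nu$ if the weights $\nu_0=\nu$, $\nu_k =
s_{i_k}\nu_{k-1}$ satisfy $\nu_{k-1}(i_k)>0$.  Given such a sequence
and real numbers $r_k$, put
$$ t_k = \frac{r_k}{\nu_{k-1}(i_k)}, \qquad
p(t) = t\nu - \sum_k \min(t,t_k)\,\nu_{k-1}(i_k)\,\alpha_{i_k} .$$
If the $t_k$ are positive and decreasing, then $p$ has the successive
velocities $\nu_n,\ldots,\nu_0$.

\begin{lemma} \label{detour}
For every $a \in I$ and $\nu \in X$ with $\|\nu\|=1$, there are a
legal sequence and numbers $r_k$ such that
\begin{enumerate}
\item $\eps > t_1 > \ldots > t_n > 0$;
\item $\varpi_a+p(t_k)$ is regular for every $k$;
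\item $\sum r_k\alpha_{i_k} = -C\theta$.
\end{enumerate}
The $r_k$ may be taken in $d^{-1}\Z$, with $d$ independent of $a$ and
$\nu$.
\end{lemma}

\begin{proof}
We first find non-zero $\zeta_1,\ldots,\zeta_l \in \partial X$ that
span $E$, have sum $C\theta$, and make all the points
$\varpi_a+\zeta_l+\ldots+\zeta_k$ regular.  The ray $\rho-t\varpi_a$
leaves $X$ at a non-zero point.  Let $\zeta_l$ be a multiple of this
point, so small that $\varpi_a+\zeta_l$ and $C\theta-\zeta_l$ are
regular.  Then $C\theta-\zeta_l$ is interior to $X$, so it is a sum of
elements of $\partial X$ that span $E$.  Divide these by a large
integer and repeat them cyclically.  The resulting polygon stays close
to the segment from $\varpi_a+\zeta_l$ to $\varpi_a+C\theta$, as
required.

Applying Lemma \ref{steer} $l$ times, we find a legal sequence that
passes through weights $\eta_1,\ldots,\eta_l$, in this order.  The
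$\eta_k$ can be made arbitrarily long, with directions arbitrarily
close to those of the $\zeta_k$.  Because the $\zeta_k$ span $E$, we
can then choose small $\delta_k>0$ with
$$ \sum_k \delta_k(\eta_k-\nu) = C\theta $$
and with $\delta_k\eta_k$ close to $\zeta_k$.  Let $p$ have velocity
$\eta_k$ for a time $\delta_k$, and spend no time at the intermediate
weights.  Then (b) and (c) hold, and (a) holds except that some $t_k$
coincide.  Give the intermediate weights small positive durations, and
restore (c) by a small change of the $\delta_k$.

Conditions (a), (b) and legality are open in $(\nu,r)$.  Condition (c)
is a rational linear condition on $r$ alone.  So we may take $r$
rational, and the same data then work for all nearby $\nu$.  The last
assertion follows because $\{ \nu \in X : \|\nu\|=1 \}$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{walls}]
We may assume $t \ge 1$.  After multiplying the point by $C$ and
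applying Proposition \ref{step} repeatedly, we may assume $t=C$.  Let
$\pi$ be a path for $(\kappa+C\theta,\lambda;\mu)$ as in Lemma
\ref{paths} (a).  Let its first segment have velocity $\nu$ and
duration $a_1$.

We claim that $a_1\|\nu\| \ge \eps$.  Note that $\|\nu\| =
\|\lambda\|+\hgt(\lambda-\nu)$, which settles the case $a_1=1$.  If
$a_1<1$, there is a positive root $\alpha$ such that
$a_1\nu(\alpha^\vee)$ is a negative integer.  Then
$$ \hgt(\lambda-\nu) \ge \hgt(s_\alpha\nu-\nu) \ge 1/a_1 .$$

Choose $a$ with $\kappa(a) \ge 1$, and apply Lemma \ref{detour} to
$\nu/\|\nu\|$.  Define $\pi'(t) = p(\|\nu\|t)$ for $t \le a_1$, and
$\pi'(t) = \pi(t)+C\theta$ for $t \ge a_1$.  The two definitions agree
at $a_1$, by the claim and Lemma \ref{detour} (a),(c).  Each new break
is a single cover, and its integrality condition for $d\pi'$ reads
$dr_k \in \Z$.  So $d\pi'$ is an LS path of shape $d\lambda$.  By
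Lemma \ref{detour} (b) and convexity of the chamber, $\kappa+\pi'$ is
dominant up to time $t_1/\|\nu\|$.  After that it equals
$\kappa+C\theta+\pi$.  Lemma \ref{paths} (a) completes the proof.
\end{proof}

\section{The facets of the tensor cone}

Proposition \ref{extend} loses a factor $n(\tau)$, which is unbounded.
The next result shows that only simple critical types are needed.  In
finite type this is classical, see \cite{BK,Re10}.

\begin{proposition} \label{facets}
Let $I$ be connected and of infinite type.  Near a point of $\cC$ at
which two of the $\lambda_j$ have finite stabilizers, $\cC$ is defined
by dominance and the inequalities for finitely many simple critical
types.
\end{proposition}

We will move points along rays
\begin{equation} \label{ray}
q_t = (\lambda_1+tb_1\theta,\ \lambda_2+tb_2\theta,\
\lambda_3,\ldots,\lambda_s;\ \mu), \qquad t \ge 0,
\end{equation}
where $b_1,b_2 \ge 0$ are integers, not both zero.  Such a ray stays
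dominant.  If it starts in $\cC$, it leaves $\cC$ at a finite {\em
exit time}, since $\beta \ge 0$ eventually fails.  We have
\begin{equation} \label{slope}
\Lambda_{\tau,i}(q_t) = \Lambda_{\tau,i}(q) +
t\,\bigl(b_1\theta(u_1x_i)+b_2\theta(u_2x_i)\bigr).
\end{equation}
The coefficient of $t$ is a negative integer, because $u^{-1}\theta
\le \theta$.

\begin{lemma} \label{cone}
For any $A$, a rational point $q \in \cC$ with $\lambda_1,\lambda_2$
regular lies in $\Gamma$.
\end{lemma}

\begin{proof}
Use induction on $|I|$; we may assume $I$ is connected and of infinite
type.  Let $t$ be the exit time for $(b_1,b_2)=(1,0)$.  By Lemma
\ref{energy} (c) some critical type is active at $q_t$, and $t$ is
rational by \eqref{slope}.  The first two weights of $(q_t)_\tau$ are
regular for $J$.  By Proposition \ref{extend} and induction, $q_t \in
\Gamma$.  Apply Proposition \ref{step} repeatedly to a large multiple
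of $q_t$.
\end{proof}

\begin{lemma} \label{unique}
Let $I$ be connected and of infinite type, and let $(\tau,i)$ be a
critical type.  If the hyperplane $\Lambda_{\tau,i}=0$ is spanned by
elements of $\cS$, then $n(\tau)=1$.
\end{lemma}

\begin{proof}
Write $x=x_i$ and $J=I\setminus\{i\}$.  Choose finitely many $q^k \in
\cS$ that span the hyperplane, with invariant polynomials $F^k \ne 0$.
Take $g$ generic, so that all $F^k(g) \ne 0$.  For $h \in G$, form the
vectors $a_0,\ldots,a_s$ for $q^k$.  Let $S^k(h)$ be the set of sums
of weights, one occurring in each $a_j$.  The number $F^k(g)$ is the
value of a $G$-invariant pairing on these vectors, so $0 \in S^k(h)$.
By \eqref{lowest}, if $hB$ has position $\tau'$ then
\begin{equation} \label{support}
-\beta_{\tau'}(q^k) \text{ is the least element of } S^k(h).
\end{equation}

Suppose $h_1B \ne h_2B$ both have position $\tau$.  Since $v \in W^J$,
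we have $h_1P_J \ne h_2P_J$.  The group $P_J$ preserves the lowest
$x$-degree of a vector.  So by \eqref{support}, $x$ is non-negative on
$S^k(h)$ for all $h \in h_1P_J \cup h_2P_J$.  By the Bruhat
decomposition, we can choose $h \in h_1P_J$ with $h\dot w \in h_2P_J$,
where $w \notin W_J$ is shortest in $W_Jw$.  Then $\alpha_l(wx) \ge 0$
for $l \in J$, and both $x$ and $wx$ are non-negative on $S^k(h) =
wS^k(h\dot w)$.

Let $\tau'$ be the position of $hB$, and put $\beta^k =
\beta_{\tau'}(q^k)$.  By \eqref{support},
$$ \beta^k \ge 0, \qquad \beta^k(x) \le 0, \qquad \beta^k(wx) \le 0 .$$
So $\beta^k$ is supported on $J$, and $\beta^k(wx)=0$.  The linear map
$\beta_{\tau'}$ is onto $E$, so the $\beta^k$ span a subspace of
codimension at most one.  Hence $\alpha_l(wx)=0$ for all $l \in J$.
Now $\theta(wx)<0$ forces $\alpha_i(wx)>0$.  Thus $wx$ is dominant, so
$wx=x$ and $w \in W_J$, a contradiction.
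\end{proof}

\begin{proof}[Proof of Proposition \ref{facets}]
By Lemma \ref{energy} (c), $\cC$ is locally a polyhedron.  It has
non-empty interior, so it is defined by the inequalities of its
facets.  A facet that does not come from dominance is given by a
critical type.  It contains a relatively open set of points whose
weights are all regular.  The rational points of this set lie in
$\Gamma$, by Lemma \ref{cone}.  So Lemma \ref{unique} applies.
\end{proof}

\section{Applications}

\subsection{Saturation in affine and strictly hyperbolic type}

\begin{theorem} \label{main1}
If $A$ is affine or strictly hyperbolic, then $\g$ has a saturation
factor.
\end{theorem}

\begin{lemma} \label{short}
Let $A$ be strictly hyperbolic and $s=2$.  Suppose a critical type is
active at $q \in \cC$, where $0<|\lambda_2| \le R|\lambda_1|$.  Then
$\ell(u_2)$ is bounded in terms of $A$ and $R$.
\end{lemma}

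\begin{proof}
We have $\mu(vx_i) = \lambda_1(u_1x_i)+\lambda_2(u_2x_i)$.  Since $u_j
\le v$, we also have $|\rho(u_jx_i)| \le |\rho(vx_i)|$.  By
\eqref{compare}, $|\mu| \le c^{-2}(|\lambda_1|+|\lambda_2|)$.  As $A$
is invertible, $\hgt\beta \le R'|\lambda_1|$ for a constant $R'$.
Lemma \ref{energy} (b) applies to $\lambda_1$ with $\eps=|\lambda_1|$.
Together with part (a) it gives
$$ \ell(u_2) = \ell(v)-\ell(u_1) \le \ell(vu_1^{-1}) \le R'+\ell_0 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $q=(\lambda_1,\lambda_2;\mu) \in \Gamma$ be integral, with
$|\lambda_2| \le |\lambda_1|$.  If $|\lambda_2|=0$, then
$L(\lambda_2)$ is one dimensional, $\beta=0$, and $q \in \cS$.
Otherwise both weights have finite stabilizers.  By Proposition
\ref{facets}, a simple critical type is then active at the exit point
of any ray \eqref{ray}.

We claim that there are $t_1,t_2 \ge 0$, with denominators bounded in
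terms of $A$, such that a simple critical type is active at
$$ q' = (\lambda_1+t_1\theta,\lambda_2+t_2\theta;\mu) \in \cC .$$
In affine type $\theta$ is $W$-invariant, and this follows from
\eqref{slope} with $(b_1,b_2)=(0,1)$.  In strictly hyperbolic type,
follow the ray with $(b_1,b_2)=(0,1)$ for $t \le |\lambda_1|$.  If it
exits during this time, Lemma \ref{short} with $R=2|\theta|$ bounds
$u_2$.  Otherwise continue with $(b_1,b_2)=(1,1)$ from the integral
point reached at $t=|\lambda_1|$.  Along the second ray the ratio of
the norms of the two weights, in either order, is at most $2|\theta|$.
So Lemma \ref{short} bounds both $u_1$ and $u_2$.  In either case the
coefficient of $t$ in \eqref{slope} is bounded, which proves the
claim.

The proper subdiagrams are of finite type.  So by Proposition
\ref{extend} there is a $d'$, depending only on $A$, with $d'q' \in
\cS$ and $d't_j \in \Z$.  Now remove $d't_j\theta$ from each weight in
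turn.  In affine type use Proposition \ref{step}, and in strictly
hyperbolic type use Proposition \ref{walls}.
\end{proof}

\subsection{Saturation for nested weights}

Here $A$ is any symmetrizable matrix.  Call $q$ {\em $R$-nested} if
$\lambda_2$ is regular and
$$ |\lambda_2| \le m(\lambda_1), \qquad |\lambda_1| \le
R\,m(\lambda_2) .$$
No condition is placed on the other weights.

\begin{theorem} \label{nested}
There is a $d$, depending only on $A$, $s$ and $R$, such that $dq \in
\cS$ for every integral $R$-nested point $q \in \cC$.
\end{theorem}

\begin{lemma} \label{merge}
Suppose a simple critical type is active at a rational $R$-nested
point $q \in \cC$.  Then there is an active simple critical type with
$u_2=1$ and with $u_1$ in a finite set depending only on $A$ and $R$.
\end{lemma}

\begin{proof}
Let $(\tau,i)$ be the given type, $x=x_i$ and $J=I\setminus\{i\}$.  By
associativity of the cup product there is a $w \in W^J$ with
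$$ n(u_1,u_2;w) = n(w,u_3,\ldots,u_s;v) = 1 .$$
(For $s=2$ this means $w=v$.)  Put $\tau'=(w,1,u_3,\ldots,u_s;v)$.
Then
$$ \Lambda_{\tau,i}(q)-\Lambda_{\tau',i}(q) =
\lambda_1(u_1x-wx)-\lambda_2(x-u_2x) .$$
Both arguments on the right are non-negative sums of simple coroots.
By \eqref{defect}, the height of the first is at least that of the
second.  Since $m(\lambda_1) \ge |\lambda_2|$, the difference is
non-negative.  So $(\tau',i)$ is active, and it remains to bound $w$.

By Lemma \ref{cone}, $q \in \Gamma$.  Hence there is a dominant
$\kappa$ such that $(\lambda_1,\lambda_2;\kappa)$ and
$(\kappa,\lambda_3,\ldots,\lambda_s;\mu)$ lie in $\Gamma$.  (For $s=2$
take $\kappa=\mu$.)  Put $\omega=w^{-1}(\kappa-\lambda_1)$.  A
multiple $N\omega$ is a weight of $L(N\lambda_2)$, so $z\omega \le
\lambda_2$ for all $z \in W$.  The number $\Lambda_{\tau',i}(q)=0$ is
the sum of $(\lambda_2-\omega)(x)$ and the non-negative number
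$\kappa(wx)+\sum_{j \ge 3}\lambda_j(u_jx)-\mu(vx)$.  Thus
$\omega(x)=\lambda_2(x)$.

Suppose $\alpha_k(wx)<0$, and let $\alpha=-w^{-1}\alpha_k$.  All roots
in $W_J\alpha$ are positive.  Choose $z \in W_J$ such that
$z\alpha^\vee$ has least height.  Then $\alpha_l(z\alpha^\vee) \le 0$
for $l \in J$, while $\lambda_2-z\omega \ge 0$ is supported on $J$.
Using $\kappa(k) \ge 0$ we obtain
$$ \lambda_1(k) \ge \omega(\alpha^\vee) = (z\omega)(z\alpha^\vee) \ge
\lambda_2(z\alpha^\vee) \ge m(\lambda_2)\hgt(z\alpha^\vee) .$$
So $\hgt(z\alpha^\vee) \le R$.  Therefore $\alpha_k(wx) =
-(z\alpha)(x)$ is bounded below in terms of $A$ and $R$.

Only finitely many elements of $Wx$ satisfy such a lower bound for all
$k$.  Indeed, suppose there are infinitely many.  Apply Dickson's
lemma to the integers $\alpha_k(wx)$ and the coefficients of $x-wx$.
It gives $w,w'$ such that $\eta=wx-w'x \ge 0$ is non-zero and
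antidominant.  Then $(w')^{-1}wx = x+(w')^{-1}\eta \ge x+\eta$, which
is impossible since $x$ is dominant.  Finally, $w \in W^J$ is
determined by $wx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Use induction on $|I|$; we may assume $I$ is connected and of infinite
type.  Fix an integer $b \ge 1$ with $|\theta| \le b\,m(\theta)$.  The
ray \eqref{ray} with $(b_1,b_2)=(b,1)$ stays $\max(R,b^2)$-nested.  At
the exit time $t$ a simple critical type is active, by Proposition
\ref{facets}, so $t$ is rational.  By Lemma \ref{merge} we may assume
that $u_2=1$ and that $u_1$ is bounded.  By \eqref{slope} the
denominator of $t$ is bounded.

The coroots $u_1\alpha_l^\vee$, $l \in J$, are positive and of bounded
height.  So $(q_t)_\tau$ is $R'$-nested for $J$, with $R'$ depending
only on $A$ and $R$.  By induction and Proposition \ref{extend}, there
is a $d \ge C$, independent of $q$, with $dq_t \in \cS$ and $dt \in
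\Z$.  Apply Proposition \ref{step} to each of the first two weights.
\end{proof}

One case will be needed below.  It is a weak form of Kostant's
conjecture on $L(\rho)\otimes L(\rho)$.  The argument follows
Chiriv\`{\i}, Kumar and Maffei \cite{CKM}; see \cite{JK,BJ} for affine
type.

\begin{lemma} \label{kostant}
If $\nu \le 2\rho$ is dominant, then $(\rho,\rho;\nu) \in \cC$.
\end{lemma}

\begin{proof}
By \eqref{defect} it suffices to show that $w(\rho-\beta) \le \rho$
for all $w \in W$, on the polyhedron defined by $\beta \ge 0$ and
$\beta(i) \le 2$.  The equations $\beta(x_i)=0$ and $\beta(i)=2$
exclude each other.  So at a vertex exactly one of them holds for each
$i$.  By Lemma \ref{basic} (c) the support $J$ of a vertex is of
finite type.  Hence $\rho-\beta=w_J\rho$, where $w_J$ is the longest
element of $W_J$, and the inequality holds there.  A direction of
recession $\eta$ is non-negative and antidominant, so $w\eta \ge 0$.
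\end{proof}

\subsection{Saturation for regular weights}

\begin{theorem} \label{main2}
Suppose that every connected principal submatrix of $A$ of indefinite
type is invertible.  Then there is a $d$ such that \eqref{sat} holds
whenever $\lambda_1,\lambda_2,\mu$ are regular.
\end{theorem}

Let $M \ge 1$ and $N=M+1$, and write $N\cdot\lambda=N\lambda+M\rho$.
Let $\chi_\lambda$ be the character of $L(\lambda)$, and let
$\chi^{(N)}$ be obtained from $\chi$ by multiplying all exponents by
$N$.  The Weyl-Kac formula gives the Steinberg identity
$\chi_{N\cdot\lambda}=\chi_\lambda^{(N)}\chi_{M\rho}$.  Write $c(q)$
for the multiplicity of $L(\mu)$ in $\bigotimes L(\lambda_j)$.  Then
\begin{gather}
\label{st1}
\chi_{N\cdot\lambda_1}\,\chi_{N\cdot\lambda_2} = \chi_{M\rho}
\sum_\kappa c(\lambda_1,\lambda_2;\kappa)\,\chi_{N\cdot\kappa}, \\
\label{st2}
c(N\cdot\lambda_1,N\cdot\lambda_2;N\cdot\mu) = \sum_\sigma
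c(M\rho,M\rho;N\cdot\sigma)\,c(\sigma,\lambda_1,\lambda_2;\mu).
\end{gather}
The first formula is immediate.  For the second, multiply
$\chi_{\lambda_1}^{(N)}\chi_{\lambda_2}^{(N)}\chi_{M\rho}^2$ by the
Weyl denominator and take the coefficient of $e^{N(\mu+\rho)}$.  A
summand $\chi_\nu$ of $\chi_{M\rho}^2$ contributes only if $\nu+\rho
\in NP$, that is, if $\nu=N\cdot\sigma$ with $\sigma$ dominant.  It
then contributes $c(\sigma,\lambda_1,\lambda_2;\mu)$.

In the next two lemmas $A$ is connected, indefinite and invertible.
Then $\varrho=(\rho,\rho;\rho)$ is a rational point.  Fix an integer
$k \ge 1$ with $k\rho \in Q$ and $k\theta \le \rho$.  Call a triple
{\em strict} if it is integral, its weights are regular, and
$\Lambda_{\tau,i}$ is positive on it for all admissible $\tau$ and all
$i$.

\begin{lemma} \label{shift}
There is an integer $l$ such that $lq-k\varrho$ is strict whenever $q$
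is strict.
\end{lemma}

\begin{proof}
Put $\lambda_j'=\lambda_j-\rho$.  By Lemma \ref{cone}, $Mq \in \cS$
for arbitrarily large $M$.  Adding the point
$(\lambda_1',\lambda_2';\lambda_1'+\lambda_2')$ gives
$$ L(M\mu+\lambda_1'+\lambda_2') \subset L(N\cdot\lambda_1') \otimes
L(N\cdot\lambda_2') .$$
By \eqref{st1} there is a $\kappa$ such that
$(\lambda_1',\lambda_2';\kappa) \in \cS$ and
$M\mu+\lambda_1'+\lambda_2'-N\cdot\kappa$ is a weight of $L(M\rho)$.
For admissible $\tau$ it follows that
$$ (M\mu+\lambda_1'+\lambda_2')(vx_i) \le N\sum_j\lambda_j'(u_jx_i) +
M\rho(vx_i) + M\rho(x_i) .$$
Divide by $M$ and let $M \to \infty$.  The result is
$\Lambda_{\tau,i}(\varrho) \le \Lambda_{\tau,i}(q)+\rho(x_i)$.  Since
$\Lambda_{\tau,i}(q) \ge 1$, any $l>k+k\max_i|\rho(x_i)|$ will do.
\end{proof}

\begin{lemma} \label{twist}
There are positive integers $M$ and $D$ such that $(M+1)Dq+M\varrho
\in \cS$ for every strict $q$.
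\end{lemma}

\begin{proof}
With $b$ as in the proof of Theorem \ref{nested}, consider the ray
with four factors
$$ (tb\theta,t\theta,\lambda_1,\lambda_2;\mu), \qquad t \ge 0 .$$
At $t=0$ every admissible inequality has value at least $1$.  By
Proposition \ref{facets}, applied to the last two factors, the exit
time $t$ is positive and a simple critical type is active there.  The
exit point is $b^2$-nested.  By Lemma \ref{merge} and \eqref{slope},
$t \ge 1/k_1$ for an integer $k_1$ independent of $q$.  So
$(b\theta,\theta,k_1\lambda_1,k_1\lambda_2;k_1\mu) \in \cC$.

By Theorem \ref{nested}, a fixed multiple of this point lies in $\cS$.
Decompose the product of its first two factors.  We obtain an integer
$D_0$ independent of $q$, and a dominant $\sigma_0 \in Q$ with
$\sigma_0 \le \theta$, such that
$$ (\sigma_0,D_0\lambda_1,D_0\lambda_2;D_0\mu) \in \cS .$$

Let $d_2$ be the factor of Theorem \ref{nested} for $s=2$ and $R=1$.
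Put $M=kd_2$, $N=M+1$, $D=MD_0$ and $\sigma=M\sigma_0$.  Since
$N\sigma_0 \le k\theta \le \rho$, Lemma \ref{kostant} shows that the
integral point $k(\rho,\rho;N\sigma_0+\rho)$ lies in $\cC$.
Multiplying it by $d_2$ gives $(M\rho,M\rho;N\cdot\sigma) \in \cS$.
We also have $(\sigma,D\lambda_1,D\lambda_2;D\mu) \in \cS$.  By
\eqref{st2}, $NDq+M\varrho \in \cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We show by induction on $|I|$ that a fixed multiple of every regular
integral triple $q \in \cC$ lies in $\cS$.  We may assume that $I$ is
connected.  The finite case is known.  The affine case was treated in
the proof of Theorem \ref{main1}, which for weights of positive level
used only that $q \in \cC$.  So let $A$ be indefinite and invertible.

If a simple critical type is active at $q$, then $q_\tau$ is regular
for $J$, and we conclude by induction and Proposition \ref{extend}.
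Otherwise $q$ is interior to $\cC$, by Proposition \ref{facets}, and
so is strict.  Apply Lemma \ref{twist} to $q$ and to $lq-k\varrho$.
It shows that $\cS$ contains
$$ NDq+M\varrho \qquad \text{and} \qquad NDlq-(NDk-M)\varrho .$$
Add $NDk-M>0$ times the first point to $M$ times the second.  The
result is $dq$, with $d$ independent of $q$.
\end{proof}

\begin{remark}
Regularity is needed in Theorem \ref{main2} in order to subtract
$\varrho$, and invertibility in order that $\rho \in E$.  We do not
know whether $E_{10}$ has a saturation factor valid for all singular
weights.
\end{remark}

\appendix

\section{Legal sequences in hyperbolic space}

Let $A$ be symmetrizable and strictly hyperbolic.  For the following
facts see \cite[Section 5.10]{Kac} and \cite[Section 6.8]{Hu}.  The
invariant form on $E=\h_\R^*$ has signature $(|I|-1,1)$.  Let $X$ be
the closed half of the cone $(\nu,\nu) \le 0$ that contains the
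dominant chamber.  Every non-zero dominant weight is interior to $X$.
The group $W$ acts cocompactly on the hyperbolic space of interior
rays.  Consequently the orbit of an interior ray accumulates at every
boundary ray, and the orbit of a boundary ray is dense among the
boundary rays.

Under the identification of $\h_\R$ with $E$, the $x_i$ are interior
to $X$.  An interior vector pairs negatively with every non-zero
vector of $X$.  So $\|\nu\|=-\hgt\nu$ is positive on $X\setminus\{0\}$.
By compactness there is also a $c>0$ with
\begin{equation} \label{compare}
c\,|\lambda|\,|\rho(\xi)| \le -\lambda(\xi) \le
c^{-1}|\lambda|\,|\rho(\xi)|
\end{equation}
for all dominant $\lambda$ and all $\xi \in Wx_i$.

\begin{lemma} \label{steer}
Let $\nu \in X$ and $\zeta \in \partial X$ be non-zero.  There are
legal sequences for $\nu$ whose final weights are arbitrarily long and
have direction arbitrarily close to that of $\zeta$.
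\end{lemma}

\begin{proof}
Let $O$ be the open cone of vectors $\kappa-t\nu$ with $\kappa$
regular and $t \ge 0$.  Suppose that $z^{-1}\rho \in O$.  If
$\alpha>0$ and $z\alpha<0$, then $(z^{-1}\rho)(\alpha^\vee)<0$, and so
$\nu(\alpha^\vee)>0$.  This says that any reduced word
$z=s_{i_n}\cdots s_{i_1}$ gives a legal sequence for $\nu$.

Choose a regular $\kappa$ not proportional to $\nu$.  The ray
$\kappa-t\nu$ leaves $X$ at a point $\zeta_0 \in O \cap \partial X$
that is not proportional to $\nu$.  Hence $(\zeta_0,\nu)<0$.  Choose
$y_n \in W$ such that the direction of $y_n^{-1}\rho$ tends to that of
$\zeta_0$.  Then
$$ (y_n\nu,\rho) = (\nu,y_n^{-1}\rho) \to -\infty, $$
while $(y_n\nu,y_n\nu)$ is constant.  So along a subsequence the
direction of $y_n\nu$ tends to that of some $\zeta_1 \in \partial X$.

Choose $f \in W$ such that $f\zeta_1$ has direction close to that of
$\zeta$.  The rays of $(fy_n)^{-1}\rho$ and $y_n^{-1}\rho$ are at
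constant hyperbolic distance, so they have the same limit.  Thus
$(fy_n)^{-1}\rho \in O$ for large $n$, and $z=fy_n$ has the required
properties.
\end{proof}

\end{document}
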